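# Limit theorems for critical Gilbert networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cheapest planar network that carries equal traffic between all pairs of $n$ cities, when a link of length $l$ and flow $f$ costs $lf^{1/2}$. At this critical exponent Aldous determined the optimal cost up to a factor $\log n$, and asked for the structure of the optimal network, which he expected to be scale-free. We prove that the cost is $\kappa n\log n+O(n)$, with a constant $\kappa$ common to all well distributed configurations. Every range of flows takes its proportional share of this cost, and the link flows are essentially those of a single forest. Viewed from a random point, at a scale drawn from any growing range, the network has subsequential limits. Each limit is an optimal random network, invariant under translations and under joint rescaling of space and flow.

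## 1. Introduction

### 1.1. Background

Gilbert [7] proposed a model of network design with an economy of scale. A link of length $l$ carrying a flow $f$ costs $lf^\beta$, where $0<\beta<1$, and junctions may be placed anywhere. When all traffic goes to one outlet, the optimal network is a tree. This case has grown into the theory of branched transport [3, 13], and its lattice version is a standard model of a river basin [2, 4, 12].

In a road system, by contrast, every city trades with every other. The optimal network may then have cycles, and a small link may carry traffic that neither starts nor ends nearby. Aldous [1] studied this all-pairs problem for $n$ cities in a square and found a transition at $\beta=1/2$. A rough count explains it. If cities have unit density and generate unit flow, then links with flow about $a$ lie about $\sqrt a$ apart, and cost about $a^{\beta-1/2}$ per unit area. So the smallest links dominate for $\beta<1/2$, and the largest for $\beta>1/2$.

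At $\beta=1/2$ this count gives all scales the same weight. The continuum problem then has infinite cost [3], and the cost per city is unbounded, so the usual limit theorems for Euclidean functionals [14] do not apply. Aldous singled out the structure of the critical network over random points as "a challenging problem", and predicted "invariance under spatial and flow-volume rescaling". In this paper we find the sharp asymptotics of the critical cost and establish such an invariance.

### 1.2. Prior work

Let $x_1,\dots,x_n$ be distinct points, called cities, in $\Lambda=[0,L]^2$, where $L=\sqrt n$. A *network* consists of a simple polygonal route $\gamma_{ij}$ from $x_i$ to $x_j$ for each ordered pair $i\ne j$. Its flow and its cost are

$$f(z)=\frac1{2n}\#\{(i,j):z\in\gamma_{ij}\},\qquad \mathcal C=\int\sqrt f\,d\ell ,$$

where $\ell$ denotes length measure. Each city thus generates a flow of about one. The cost in the normalization of [1] is $\sqrt2\,n^{-1/4}\mathcal C$.

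Let $G_n$ be the infimum of $\mathcal C$. A minimizer is called a *Gilbert network*. A sequence of networks is *modestly efficient* if the average of $\ell(\gamma_{ij})-|x_i-x_j|$ over all pairs is $o(\sqrt n)$. In our normalization, the known results at the critical exponent read as follows.

**Theorem 1.1** ([1, Theorem 1(a)]). *There are modestly efficient networks of cost $O(n\log n)$. If, for some $\delta>0$, at least $\delta n$ cities are at distance at least $\delta$ from all others, then $\liminf G_n/n>0$.*

**Theorem 1.2** ([1, Lemma 4(b)]). *If the empirical law of the points $x_i/L$ converges to the uniform law, then modestly efficient networks satisfy $\max f=o(n)$ on their links.*

For one outlet on a grid, the minimum cost has been determined up to a constant factor [2], following scaling arguments in the physics literature [4]. For $\beta>1/2$, a sharp constant is known in a related quantization problem [11]. These results do not cover all-pairs traffic.

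### 1.3. Main results

Throughout, $C$ denotes an absolute constant that may change from line to line, and $|Q|$ is the area of $Q$. Let $J=\lfloor\log_4n\rfloor$, let $\mathcal Q_j$ be the partition of $\Lambda$ into $4^j$ congruent squares, and let $N(Q)$ be the number of cities in $Q$. We measure the irregularity of the configuration by

$$D=\sum_{j=0}^J4^{-j}\sum_{Q\in\mathcal Q_j}\Big|\frac{N(Q)}{|Q|}-1\Big|^{1/2}.$$

For independent uniform cities, $\mathbb ED\le4$, and $D=o(\log n)$ almost surely (Appendix B).

**Theorem 1.3.** *There is a constant $\kappa\in[1/4,\,0.52)$ such that, for every configuration,*

$$|G_n-\kappa n\log n|\le C(1+D)\,n .$$

*In particular, for independent uniform cities, $\mathbb E|G_n-\kappa n\log n|\le Cn$ and $G_n/(n\log n)\to\kappa$ almost surely.*

In the normalization of [1], the optimal cost is therefore $\sqrt2\,\kappa n^{3/4}\log n+O(n^{3/4})$. Efficiency is free at first order, but not at second order.

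**Theorem 1.4.** *Assume $D=o(\log n)$. For every sequence $\omega_n\to\infty$, there are modestly efficient networks with $\mathcal C\le\kappa n\log n+(\omega_n+CD)n$ for large $n$. Conversely, every modestly efficient sequence satisfies $\mathcal C\ge\kappa n\log n+(\omega_n-CD)n$ for some $\omega_n\to\infty$.*

Our structural results hold for every network, with errors governed by

$$\Delta=1+D+(\mathcal C/n-\kappa\log n)_+ .$$

For a Gilbert network over independent uniform cities, $\mathbb E\Delta\le C$. For asymptotically optimal modestly efficient networks over such cities, $\Delta=o(\log n)$.

**Theorem 1.5.** *For every network and all $1\le a\le b\le n$,*

$$\Big|\int_{\{a\le f<b\}}\sqrt f\,d\ell-\kappa n\log\frac ba\Big|\le C\Delta n .$$

*Moreover, for each $\Delta_0$ there is $K$ such that the following holds when $\Delta\le\Delta_0$ and $K\le a\le n/K$. The length of $\{f\ge a\}$ is within a factor $K$ of $n/\sqrt a$, and the average length of $\gamma_{ij}\cap\{f<a\}$ is within a factor $K$ of $\sqrt a$.*

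**Theorem 1.6.** *Every network contains a forest, oriented towards its roots, such that the number $\varphi(z)$ of cities upstream of $z$ satisfies*

$$\int_{\{f>0\}}\frac{(\sqrt f-\sqrt\varphi)^2}{\sqrt f}\,d\ell\le C\Delta n .$$

*Here $\varphi=0$ off the forest.*

Since the total cost has order $n\log n$, the all-pairs flows of a Gilbert network are close to the flows of a river basin at all but boundedly many scales.

We now turn to scale invariance. Fix $1\le a_n<b_n\le n$. Let $u$ be uniform on $\Lambda$ and let $\log t$ be uniform on $[\log a_n,\log b_n]$, independently of each other and of the network. The network seen from $u$ at flow scale $t$ is the random measure on $\mathbf R^2\times(0,\infty)$ given by

$$M_n(g)=\frac1{\sqrt t}\int g\Big(\frac{z-u}{\sqrt t},\frac{f(z)}t\Big)\,d\ell(z).\tag{1.1}$$

The limits are described by *drainage systems*. A drainage system is a measure $P$ on unbounded curves, carried by a set of $\sigma$-finite length, whose starting points are distributed as Lebesgue measure (see Section 2.1). Its flow $\theta(z)=P\{\gamma:z\in\gamma\}$ is the area drained through $z$. The *dilation* by $c>0$ multiplies lengths by $c$, and masses and flows by $c^2$.

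**Theorem 1.7.** *Consider networks, possibly random, with $\mathbb E\Delta=o(\log(b_n/a_n))$. Then $(M_n)$ is tight for the vague topology. Every subsequential limit $M$ in distribution can be coupled with a random drainage system $P$ so that:*

1. *the law of $(M,P)$ is invariant under all translations and dilations;*
2. *almost surely, $M(g)=\int g(z,\theta(z))\,d\ell(z)$ for all test functions $g$;*
3. *the mean measure of $M$ is $\kappa\,dz\,v^{-3/2}dv$;*
4. *$\mathbb E\int_{[0,1]^2}\min(\theta,1)\,d\ell=4\kappa$, and no random drainage system invariant under translations and dilations has a smaller value.*

For Gilbert networks over independent uniform cities, the hypothesis only requires $b_n/a_n\to\infty$, however slowly. We do not prove that the limit is unique, and the average over scales is needed in our proof.

The proofs cut space into squares with a free boundary, as is customary for Euclidean functionals [14]. We also cut the range of flows, using the representation of a concave cost by the functions $\min(\cdot,s)$ that Goel and Estrin [8] used for approximation algorithms. Averaging over logarithmic scales to obtain an invariant limit follows Furstenberg [6].

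Section 2 defines $\kappa$ and bounds from below the cost of any range of scales. Section 3 transfers this bound to arbitrary configurations. Theorems 1.3–1.6 are proved in Section 4, and Theorem 1.7 in Section 5. Section 6 lists some remaining questions.

## 2. Path systems and the one-outlet problem

### 2.1. Path systems

Let $\Gamma$ be the locally compact space of 1-Lipschitz curves $\gamma:[0,\infty)\to\mathbf R^2$, with locally uniform convergence. A curve of finite length is parametrized by arc length and kept constant after its end.

A *path system* is a Radon measure $P$ on $\Gamma$ for which some Borel set $\Sigma$ of $\sigma$-finite length contains $P$-almost every curve, up to a set of length zero. Its flow is $\theta(z)=P\{\gamma:z\in\gamma\}$. Integrals of functions of $\theta$ against $\ell$ are taken over $\Sigma$, and do not depend on the choice of $\Sigma$. If two systems are concatenated, the resulting flow is at most the sum of their flows.

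For $0\le a\le b\le\infty$, put

$$h_{a,b}(\theta)=\frac14\int_a^b\min(\theta,s)\,s^{-3/2}\,ds .$$

These functions are concave, nondecreasing and subadditive. They add over adjacent intervals, and $h_{0,\infty}(\theta)=\sqrt\theta$. For $0<a\le b<\infty$, direct computation gives

$$g_{a,b}(\theta):=\min\Big(\frac\theta{\sqrt a},\sqrt\theta,\sqrt b\Big)=h_{a,b}(\theta)+\frac{\min(\theta,a)}{2\sqrt a}+\frac{\min(\theta,b)}{2\sqrt b},\tag{2.1}$$

$$\big|\sqrt\theta\,\mathbf 1_{\{a\le\theta<b\}}-h_{a,b}(\theta)\big|\le\frac{\min(\theta,a)}{2\sqrt a}+\frac{\min(\theta,b)}{2\sqrt b}.\tag{2.2}$$

Also $h_{b,\infty}(\theta)=\theta/(2\sqrt b)$ for $\theta\le b$.

### 2.2. The constant $\kappa$

We use the following consequence of the existence theorem and the single path property for optimal traffic plans.

**Theorem 2.1** ([3]). *Given finitely many point masses and one outlet, the infimum of $\int\sqrt\theta\,d\ell$, over all systems of Lipschitz curves leading the masses to the outlet, is attained by a tree with finitely many straight edges. Each mass follows its path in this tree.*

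Place a unit mass at the center of each unit cell of $[0,2^k]^2$, and the outlet at the center of the square. Write the minimum cost as $4^ke_k$. Then $e_0=0$ and $e_1\le1/\sqrt2$. By scaling, if a square $Q$ is divided into $4^k$ cells, each carrying its area as a mass at its center, the minimum cost is $|Q|e_k$.

Draining blocks to their centers, and then draining these centers, gives $e_{j+k}\le e_j+e_k$. By Fekete's lemma we may define

$$\kappa=\lim_{k\to\infty}\frac{e_k}{k\log4}=\inf_{k\ge1}\frac{e_k}{k\log4}.$$

Thus $\kappa\le e_1/\log4<0.52$. The bound $\kappa\ge1/4$ is proved in Appendix A.

### 2.3. The cost of a range of scales

The next estimate is the basis of all our lower bounds. Its error does not depend on the number of scales.

**Proposition 2.2.** *Let a square $Q$ of area $b$ be divided into $4^k$ cells of area $a$. Let $P$ be a path system such that, for each cell, the curves that start in it and meet the complement of the interior $Q^\circ$ have mass at least $a$. Then*

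$$\int_{Q^\circ}h_{a,b}(\theta)\,d\ell\ge b\,(e_k-11).$$

*Proof.* We first show that

$$\int_{Q^\circ}g_{a,b}(\theta)\,d\ell\ge b\,(e_k-6).\tag{2.3}$$

For each cell, choose one of the curves in the hypothesis at random, according to the normalized restriction of $P$. Stop it when it meets $\partial Q$, and give it mass $a$. The resulting flow $\theta'$ satisfies $\mathbb E\theta'\le\theta$ and takes values in $\{0,a,2a,\dots,b\}$. Hence $\sqrt{\theta'}=g_{a,b}(\theta')$. By Jensen's inequality, $\mathbb E\int\sqrt{\theta'}\,d\ell$ is at most the left side of (2.3).

Join the center of each cell to the start of its curve, at total cost at most $b$. Continue all curves along $\partial Q$ to a corner and then to the center of $Q$. This uses length at most $5\sqrt b$ and flow at most $b$, so it costs at most $5b$. The completed system costs at least $be_k$, which proves (2.3).

It remains to remove the last two terms of (2.1). Set

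$$r(s)=\frac1{b\sqrt s}\int_{Q^\circ}\min(\theta,s)\,d\ell,\qquad\text{so that}\qquad\int_{Q^\circ}h_{a,b}(\theta)\,d\ell=\frac b4\int_a^br(s)\frac{ds}s .$$

Put $s_i=4^ia$ for $0\le i\le k$, and call $i$ *good* if $r(s_i)\le5$. Since $\min(\theta,s)$ is nondecreasing and concave in $s$, we have $r\ge\frac12\max(r(s_i),r(s_{i+1}))$ on $[s_i,s_{i+1}]$. So an interval with an endpoint that is not good contributes at least $\frac58b\log4>be_1$.

If no index is good, the total is at least $bke_1\ge be_k$. Otherwise, let $p$ and $q$ be the first and last good indices. Apply (2.3) in each subsquare of area $s_q$, with cells of area $s_p$, and sum. By (2.1), the range $[s_p,s_q]$ contributes at least $b(e_{q-p}-6-5)$. Each of the other $k-q+p$ intervals contributes at least $be_1$. Finally, $e_{q-p}+(k-q+p)e_1\ge e_k$. ∎

**Corollary 2.3.** *For all $k$, we have $\kappa\log4^k\le e_k\le\kappa\log4^k+23$. The optimal tree defining $e_k$ satisfies $\int\theta\,d\ell\le24\cdot8^k$.*

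*Proof.* The lower bound is part of the definition of $\kappa$. Take the optimal tree for $e_{2k}$, and extend its curves from the center to a corner, at cost at most $4^{2k}$. Apply Proposition 2.2 to the subsquares of area $4^k$ with unit cells, and to the whole square with cells of area $4^k$. Since $h_{1,4^k}+h_{4^k,4^{2k}}\le h_{0,\infty}$, we get

$$2(e_k-11)\le e_{2k}+1 .$$

Thus $e_k-23\le\frac12(e_{2k}-23)$, and iteration gives the upper bound.

For the last claim, let $k\ge1$ and apply Proposition 2.2 to the four quadrants. This gives $\int h_{1,4^{k-1}}(\theta)\,d\ell\ge4^k(e_{k-1}-11)$. As $e_k\le e_{k-1}+1$, it follows that $\int h_{4^k,\infty}(\theta)\,d\ell\le12\cdot4^k$. Since $\theta\le4^k$, the integrand equals $\theta/2^{k+1}$. ∎

## 3. General configurations of cities

Let $\delta_j=n^{-1}\sum_{Q\in\mathcal Q_j}\big|N(Q)-|Q|\big|$. The numbers $N(Q)/|Q|-1$ have mean zero, and their negative parts are at most one. Together with the triangle inequality, this gives

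$$\delta_j\le\delta_{j+1}\le2,\qquad\sum_{j=0}^J\delta_j\le2D .\tag{3.1}$$

Let $\nu$ be the measure with mass $|Q|\in[1,4)$ at the center of each $Q\in\mathcal Q_J$. We connect it to the cities by the dyadic construction of [13].

**Lemma 3.1.** *There is a finite system $\Pi$ of polygonal curves that starts from $\nu$ and delivers unit mass to each city, such that*

$$\int\sqrt{\theta_\Pi}\,d\ell\le(D+2)n,\qquad\int\ell(\gamma)\,d\Pi\le n\Big(2+L\sum_{j=0}^J2^{-j}\delta_j\Big).$$

*Proof.* Join the center of each dyadic square to the center of its parent. Join each city to the center of its square in $\mathcal Q_J$. On this abstract tree, the unique flow from $\nu$ to the cities has size $\big|N(Q)-|Q|\big|$ on the edge above $Q$, and size one on the edge at a city. These edges have length at most $\sqrt{|Q|}$ and $2$, respectively. Decompose the flow into paths and sum over the edges. ∎

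Fix $y\in\Lambda$. Call $Q\in\mathcal Q_j$, $0\le j\le J$, *far* if $\operatorname{dist}(y,Q)>2\operatorname{diam}Q$. Children of far squares are far, and at most 64 squares of each level are not far. So the total area $A_j$ of the far squares of level $j$ satisfies

$$A_j\ge n-64\,n4^{-j}.\tag{3.2}$$

The maximal far squares are the *Whitney squares* of $y$. An *exit system for $y$* consists of one curve of unit mass for each city lying in a Whitney square $W$. This curve starts at the city and ends when it first meets $\partial W$.

**Lemma 3.2.** *The flow $\varphi$ of any exit system satisfies, for $1\le a\le b\le n$,*

$$\int h_{a,b}(\varphi)\,d\ell\ge n\Big(\kappa\log\frac ba-C(1+D)\Big).\tag{3.3}$$

*Proof.* We may assume $b\ge16a$. Continue each curve of $\Pi$ by the exit curve of its terminal city, if there is one. The resulting system has flow $\theta\le\theta_\Pi+\varphi$. Each of its curves that starts in a Whitney square $W$ leaves $W^\circ$: either its terminal city is outside $W$, or the exit curve of that city reaches $\partial W$.

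Put $t_j=n4^{-j}$. Let $t_p$ be the smallest of these numbers that is at least $a$, and $t_q$ the largest that is at most $b$. Then $t_q/t_p\ge b/(16a)$.

Consider the squares that are maximal among the far squares of levels $q,\dots,p$. They are disjoint. To such a square $Q$ of level $j$, apply Proposition 2.2 with cells of area $t_p$. This gives

$$\int_{Q^\circ}h_{a,b}(\theta)\,d\ell\ge|Q|\big((p-j)\kappa\log4-11\big).$$

By (3.2), the sum of $|Q|(p-j)$ over these squares is $\sum_{j=q}^{p-1}A_j\ge n(p-q-86)$. Hence $\int h_{a,b}(\theta)\,d\ell\ge n(\kappa\log(b/a)-C)$. To conclude, use $h_{a,b}(\theta)\le h_{a,b}(\varphi)+\sqrt{\theta_\Pi}$ and Lemma 3.1. ∎

## 4. Asymptotics of the cost and the flows

### 4.1. Proofs of Theorems 1.3 and 1.5

The following observation reduces all-pairs traffic to exit systems, with no loss in the constant.

**Lemma 4.1.** *Every network contains $2n$ exit systems whose flows have average at most $f$.*

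*Proof.* For each city $y$, form one exit system for $y$ from initial pieces of the routes from $x$ to $y$. Form a second one from initial pieces of the reversed routes from $y$ to $x$.

The route from $x$ to $y$ supplies at most two pieces, one at each end. By the definition of far squares, these lie in the open balls of radius $|x-y|/2$ about $x$ and $y$. They are therefore disjoint. Summing over routes shows that the $2n$ flows add up to at most $2nf$. ∎

By concavity of $h_{a,b}$, inequality (3.3) holds with $f$ in place of $\varphi$. Taking $a=1$ and $b=n$, we obtain

$$\mathcal C\ge\kappa n\log n-C(1+D)n .\tag{4.1}$$

For the upper bound we use large cells with local trees, as in [1]. Fix $0\le m\le J$. In each square of $\mathcal Q_m$, drain $\nu$ to the center by an optimal tree. These trees cost $ne_{J-m}\le\kappa n\log n+23n$ in total.

Each city independently chooses a curve of $\Pi$ ending at it, with probability equal to the mass of the curve. Its *access path* follows this curve backwards, and then follows the tree to the center. To connect two cities, use their access paths and the straight segment between the two centers, and erase loops.

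The flow on the access paths is at most the number of access paths through a point. Its mean is therefore at most $\theta_\Pi$ plus the flow of the trees. There are at most $16^m/2$ segments, each of length at most $\sqrt2L$ and mean flow at most $n16^{-m}$. Jensen's inequality gives

$$\mathbb E\,\mathcal C\le\kappa n\log n+(D+25+4^m)\,n .\tag{4.2}$$

With $m=0$, this and (4.1) prove the inequality in Theorem 1.3. The statements for random cities follow from Appendix B. ∎

The lower bounds for different ranges of flow now leave little room in any one range.

**Lemma 4.2.** *Let $F\ge0$ satisfy (3.3) for all $1\le a\le b\le n$, and suppose $\int\sqrt F\,d\ell\le\mathcal C$. Then, for all $0<a\le b<\infty$ and $s>0$,*

$$\int h_{a,b}(F)\,d\ell\le n\Big(\kappa\log\frac ba+C\Delta\Big),\qquad\int\min(F,s)\,d\ell\le C\Delta n\sqrt s .$$

*Proof.* The set $[1,n]\setminus[a,b]$ consists of at most two intervals. Subtracting (3.3) for these intervals from the total cost gives the first bound. The second follows because $\min(\theta,s)\le8\sqrt s\,h_{s/4,s}(\theta)$. ∎

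*Proof of Theorem 1.5.* The first assertion follows from (3.3) for $f$, Lemma 4.2 and (2.2).

The average length of $\gamma_{ij}\cap\{f<a\}$ equals $\frac2{n-1}\int_{\{f<a\}}f\,d\ell$. Both upper bounds in the second assertion thus follow from $\int\min(f,a)\,d\ell\le C\Delta n\sqrt a$.

For the lower bounds, choose $K_0$ with $\kappa\log K_0\ge C\Delta_0+1$. Each of the ranges $[a,K_0a)$ and $[a/K_0,a)$ then costs at least $n$. Hence $\ell\{f\ge a\}\ge n/\sqrt{K_0a}$ and $\int_{\{f<a\}}f\,d\ell\ge n\sqrt{a/K_0}$. ∎

### 4.2. Proof of Theorem 1.4

By (3.1), $\delta_j\le2D/(J-j+1)\to0$ for each fixed $j$. So the cities are equidistributed in the sense of Theorem 1.2, and $\sum_j2^{-j}\delta_j\to0$.

In the construction above, the length of a route exceeds the distance between its ends by at most twice the total length of its two access paths. By Lemma 3.1 and Corollary 2.3, the expected average excess is at most

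$$4\Big(2+L\sum_j2^{-j}\delta_j+24L2^{-m}\Big).$$

Let $m\to\infty$ with $m\le J$ and $4^m\le\omega_n/10$. This bound is then $o(L)$. The average excess is nonnegative, and so is the difference of the two sides of (4.1). By Markov's inequality, some realization has both quantities at most three times their means. In view of (4.2), this proves the first assertion.

Conversely, for a modestly efficient sequence, Theorem 1.2 gives $\varepsilon_n\to0$ such that $b=\varepsilon_nn\ge\max(1,\max f)$. By equidistribution, $\int f\,d\ell\ge(2n)^{-1}\sum_{i\ne j}|x_i-x_j|\ge cnL$ for some $c>0$ and large $n$. Therefore

$$\mathcal C\ge\int h_{1,b}(f)\,d\ell+\frac1{2\sqrt b}\int f\,d\ell\ge\kappa n\log n+n\Big(\frac c{2\sqrt{\varepsilon_n}}-\kappa\log\frac1{\varepsilon_n}-C-CD\Big).$$

The first three terms in the bracket have a sum tending to infinity. ∎

### 4.3. Proof of Theorem 1.6

Give the links the weight $f^{-1/2}$ per unit length. This is, up to a factor, their marginal cost, which also defines the landscape function of [12]. By Lemma 4.1, there is an exit system, for some city $y$, whose curves have total weight at most $\int f\cdot f^{-1/2}\,d\ell=\mathcal C$.

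Regard the network as a finite graph, subdivided at the cities and at the boundaries of the Whitney squares of $y$. At every vertex inside a Whitney square $W$, select an edge that begins a path of least weight to $\partial W$. Following the selected edges from the cities gives a forest, which is again an exit system. Its flow $\varphi$ satisfies $\int\varphi f^{-1/2}\,d\ell\le\mathcal C$. Hence

$$0\le\int\frac{(\sqrt f-\sqrt\varphi)^2}{\sqrt f}\,d\ell=\mathcal C-2\int\sqrt\varphi\,d\ell+\int\frac\varphi{\sqrt f}\,d\ell\le2\Big(\mathcal C-\int\sqrt\varphi\,d\ell\Big).$$

By Lemma 3.2, the right side is at most $C\Delta n$. ∎

This also shows that $\int\sqrt\varphi\,d\ell\le\mathcal C$, so Lemma 4.2 applies to $\varphi$.

## 5. The scale-invariant limit

Put $\lambda_n=\log(b_n/a_n)$. Since $\Delta\ge1$, we have $\lambda_n\to\infty$. Hence $t\to\infty$ and $t/n\to0$ in probability.

Let $P_n$ consist of the curves of the forest of Section 4.3, transformed by $z\mapsto(z-u)/\sqrt t$, each with mass $1/t$. Let $\varphi_n$ be its flow, and put $M_n'(g)=\int g(z,\varphi_n(z))\,d\ell$, with $g(z,0)=0$. Equivalently, $M_n'$ is given by (1.1) with $\varphi$ in place of $f$. Let $\rho_n$ be the rescaled distance from $u$ to the boundary of its Whitney square, or zero if $u$ lies in none.

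**Lemma 5.1.** *Uniformly in bounded Borel sets $A$ and $s>0$,*

$$\mathbb E\int_{A\times(0,\infty)}\min(v,s)\,dM_n\le4\sqrt s\,|A|\,(\kappa+o(1)),\tag{5.1}$$

*and the same holds for $M_n'$. Moreover, $\mathbb E|M_n(g)-M_n'(g)|\to0$ for every Lipschitz $g$ with compact support.*

*Proof.* Given $t$, a fixed point falls in $u+\sqrt tA$ with probability at most $t|A|/n$. Averaging next over $t$ bounds the left side of (5.1) by

$$\frac{4\sqrt s\,|A|}{n\lambda_n}\,\mathbb E\int h_{sa_n,sb_n}(f)\,d\ell .$$

Now apply Lemma 4.2. The same argument applies to $\varphi$.

Let $g$ be supported in $A\times[1/K,K]$. The same averaging bounds $\mathbb E|M_n(g)-M_n'(g)|$ by $|A|(n\lambda_n)^{-1}\mathbb E\int I\,d\ell$, where

$$I=\int_{a_n}^{b_n}\sup_z|g(z,f/t)-g(z,\varphi/t)|\,t^{-1/2}dt .$$

If $\varphi/f\in[1/2,2]$, then $I\le C_g|\sqrt f-\sqrt\varphi|$, and $I=0$ unless $a_n/(2K)\le f\le2Kb_n$. Otherwise,

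$$I\le C_g(\sqrt f+\sqrt\varphi)\le C_g'(\sqrt f-\sqrt\varphi)^2/\sqrt f .$$

Theorem 1.6, Lemma 4.2, (2.2) and the Cauchy–Schwarz inequality give $\int I\,d\ell\le C_g''n(\sqrt{\Delta\lambda_n}+\Delta)$. The mean of this is $o(n\lambda_n)$. ∎

**Lemma 5.2.** *In probability, $\rho_n\to\infty$, and the distribution of starting points under $P_n$ converges vaguely to Lebesgue measure.*

*Proof.* Choose a dyadic level whose squares have side $\sigma$ comparable to $(L\sqrt t)^{1/2}$. By (3.2), given $t$, the ball of radius $K\sqrt t$ about $u$ lies inside a far square of this level, except with probability at most $C(\sigma^2/n+K\sqrt t/\sigma)$. This tends to zero in probability, which proves the first claim.

Let $\psi$ be Lipschitz with compact support, and let $\varepsilon\in(0,1)$. With probability tending to one, there is a level $j=j(t)\in[0,J]$ with side in $(\varepsilon\sqrt t/2,\varepsilon\sqrt t]$. Compare sums and integrals in each square of $\mathcal Q_j$, and average over $u$. This gives

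$$\mathbb E_u\Big|\frac1t\sum_i\psi\Big(\frac{x_i-u}{\sqrt t}\Big)-\frac1t\int_\Lambda\psi\Big(\frac{z-u}{\sqrt t}\Big)dz\Big|\le C_\psi(\varepsilon+\delta_j).$$

Each value of $j$ has probability at most $\log4/\lambda_n$. By (3.1), the mean of $\delta_{j(t)}$ on this event is at most $C\,\mathbb ED/\lambda_n\to0$. Since $\varepsilon$ is arbitrary and $\rho_n\to\infty$, the second claim follows. ∎

The next lemma is deterministic. It uses Gołąb's theorem in the following form [5, Section 3]: if compact connected planar sets $K_n$ converge to $K$ in the Hausdorff metric, then $\ell(K\cap O)\le\liminf\ell(K_n\cap O)$ for every open $O$.

**Lemma 5.3.** *Consider a sequence of rescaled forests with $\rho_n\to\infty$ and $P_n\to P$ vaguely. Suppose that $\min(v,1)M_n'\to\min(v,1)M$ vaguely on $\mathbf R^2\times[0,\infty]$, where $M$ is a measure on $\mathbf R^2\times(0,\infty)$. Then $P$ is a path system, and almost all its curves are unbounded. For every bounded open square $O$ and rational $s>0$, its flow satisfies*

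$$\int_O\min(\theta,s)\,d\ell\le\int_{\overline O\times(0,\infty)}\min(v,s)\,dM .\tag{5.2}$$

*Proof.* Denote the right side of (5.2) by $m_s(O)$. The ratio $\min(v,s)/\min(v,1)$ is continuous on $[0,\infty]$, so

$$\limsup_n\int_O\min(\varphi_n,s)\,d\ell\le m_s(O).$$

Let $N_s^n=\{\varphi_n\ge s\}$. Passing to a subsequence, we may assume that for every rational $s$ these sets converge locally, in the Hausdorff sense, to a closed set $N_s$. The flow $\varphi_n$ is nondecreasing downstream. So, for a closed ball $B$ about the origin of radius less than $\rho_n$, the set $(N_s^n\cap B)\cup\partial B$ is compact and connected. Gołąb's theorem gives $\ell(N_s\cap O)\le\liminf\ell(N_s^n\cap O)$.

Let $\tau(\gamma,A)$ be the time that $\gamma$ spends in $A$. It is lower semicontinuous in $\gamma$ when $A$ is open. If $A$ is open with closure in $O\setminus N_s$, then $A$ misses $N_s^n$ for large $n$. Therefore

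$$\int\tau(\gamma,A)\,dP\le\liminf_n\int\tau(\gamma,A)\,dP_n\le\liminf_n\int_{O\setminus N_s^n}\varphi_n\,d\ell .$$

Letting $A$ increase to $O\setminus N_s$ and adding the two estimates, we obtain

$$s\,\ell(N_s\cap O)+\int\tau(\gamma,O\setminus N_s)\,dP\le m_s(O).\tag{5.3}$$

As $s\to0$, we have $m_s(O)\to0$. Since $\ell(\gamma\cap A)\le\tau(\gamma,A)$, the set $\Sigma=\bigcup_sN_s$ shows that $P$ is a path system. Also $\min(\theta,s)\le s\mathbf 1_{N_s}+\theta\mathbf 1_{N_s^c}$, so (5.3) and Tonelli's theorem give (5.2).

Finally, the $P_n$-mass of the curves starting in $O$ is bounded by some $s$. Their exit times from $O$ therefore have integral at most $\int_O\min(\varphi_n,s)\,d\ell$, which is bounded. The exit time from an open set is lower semicontinuous. Hence $P$-almost every curve leaves $O$, and this holds for every $O$. ∎

*Proof of Theorem 1.7.* Random Radon measures on a locally compact second countable space are tight if their masses on each compact set are tight [9]. By Lemmas 5.1 and 5.2, the triples

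$$\big(M_n,\ \min(v,1)M_n',\ P_n\big)$$

are tight, with the middle entry viewed on $\mathbf R^2\times[0,\infty]$. Given a subsequence along which $M_n\to M$, refine it so that the triples converge.

By (5.1), the middle entry has mean mass $O(\sqrt\varepsilon)$ on $A\times\{v<\varepsilon\text{ or }v>1/\varepsilon\}$ for bounded $A$. Its limit thus has no mass at $v=0$ or $v=\infty$, and by Lemma 5.1 it equals $\min(v,1)M$. Let $P$ be the limit of $P_n$. Skorokhod's representation and Lemmas 5.2 and 5.3 show that $P$ is almost surely a drainage system satisfying (5.2).

Replacing $(u,t)$ by $(u+\sqrt t\,w,t)$ or by $(u,ct)$, for fixed $w$ and $c$, changes its law by $o(1)$ in total variation. These replacements translate and dilate $(M_n,P_n)$. This proves assertion 1.

Now consider any invariant random drainage system for which $R_s(A)=\int_A\min(\theta,s)\,d\ell$ has finite mean on bounded sets. Invariance gives $\mathbb ER_s(A)=r\sqrt s\,|A|$ for a constant $r$. Proposition 2.2, for a square of side $2^k$ with unit cells, yields

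$$\frac r4\log4^k\ge\kappa\log4^k-11\qquad\text{for all }k.$$

Hence $r\ge4\kappa$.

For our limit $P$, on the other hand, (5.1) and Fatou's lemma show that the right side of (5.2) has mean at most $4\kappa\sqrt s\,|O|$. So $r=4\kappa$, which proves assertion 4. It also follows that (5.2) is almost surely an equality, simultaneously for all rational $s$ and all squares with rational corners.

A measure on $(0,\infty]$ is determined by its integrals against the functions $\min(\cdot,s)$, when these are finite. Almost surely, neither side of (5.2) charges the boundary of such a square. This proves assertion 2. Assertion 3 follows in the same way, because $\int_0^\infty\min(v,s)\,\kappa v^{-3/2}dv=4\kappa\sqrt s$. ∎

## 6. Conclusions

We have determined the cost of critical Gilbert networks up to $O(n)$, and shown that their flows are those of a forest with scale-invariant limits. The following questions remain open.

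1. The value of $\kappa$ is unknown. Corollary 2.3 determines it to any accuracy from finite problems, but these grow quickly.
2. We do not know whether the invariant limit is unique. A preferred ratio between successive scales would make the network oscillate in $\log t$, and would make the average in (1.1) necessary.
3. Theorem 1.4 does not give the sharp trade-off between the excess route length and the second-order cost.

## Appendix A. The bound $\kappa\ge1/4$

We use the tube estimate familiar from the average distance problem [10]. Take the optimal tree defining $e_k$, put $N=4^k$, and let $1\le s\le N/\pi$. The set $S=\{\theta\ge s\}$ is connected. If its length is $l$, its $r$-neighborhood has area at most $V(r)=2rl+\pi r^2$. So at most $V(r+1)$ sources lie within distance $r$ of $S$.

Define $\rho$ by $V(\rho)=N$. By convexity, $V(r)\le Nr/\rho$ on $[0,\rho]$. The distances from the sources to $S$ therefore add up to at least $N\rho/2-N$. Since $l=N/(2\rho)-\pi\rho/2$,

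$$\int\min(\theta,s)\,d\ell\ge sl+\frac{N\rho}2-N=\frac{sN}{2\rho}+\frac{(N-\pi s)\rho}2-N\ge N\sqrt s\,\sqrt{1-\frac{\pi s}N}-N .$$

Integrating against $\frac14s^{-3/2}ds$ over $[1,N/\pi]$ gives $e_k\ge\frac14\log N-C$. Hence $\kappa\ge1/4$.

## Appendix B. Independent uniform cities

For $Q\in\mathcal Q_j$, the count $N(Q)$ has mean $|Q|\ge4^{J-j}$ and variance at most $|Q|$. Thus

$$\mathbb E\big|N(Q)/|Q|-1\big|^{1/2}\le2^{-(J-j)/2},$$

and summing over $j$ gives $\mathbb ED\le4$.

For fixed $k$, the variable $\delta_{J-k}$ has mean at most $2^{-k}$, and moving one city changes it by at most $2/n$. The bounded differences inequality and the Borel–Cantelli lemma give $\limsup_n\delta_{J-k}\le2^{-k}$ almost surely. By Jensen's inequality and (3.1),

$$D\le\sum_{j=0}^J\sqrt{\delta_j}\le(J+1)\sqrt{\delta_{J-k}}+k\sqrt2 .$$

Letting $n\to\infty$ and then $k\to\infty$ shows that $D=o(\log n)$ almost surely.
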